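\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath,latexsym,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Ad{{\rm Ad}\,}
\def\ad{{\rm ad}\,}
\def\Im{{\rm Im}\,}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}

\title{Classification of Isometries of Constant Displacement on
Riemannian Normal Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wolf's Homogeneity Conjecture predicted that the quotient of a simply connected
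homogeneous Riemannian manifold by a discrete group of isometries of constant
displacement is homogeneous. Counterexamples were found recently, some of them
with normal metrics. Here we determine exactly when the conjecture holds on
compact normal homogeneous spaces $G/H$, with no restriction on $G$ or $H$.
First we classify the isometries of constant displacement. Each one either has
a transitive centralizer or is built from polar representations by means of
hyperplane reflections. Then we show that a group of such isometries meets
just one further obstruction, which comes from $G_2\subset Spin(7)$.
In particular the conjecture is true on these spaces for every group of odd
order, and for every group when $G$ has no orthogonal factor. It is false on
infinitely many isotropy irreducible spaces, and it can fail for a group all of
whose elements have transitive centralizers.
\end{abstract}

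\section{Introduction}\label{sec1}

Let $G$ be a compact connected Lie group, $b$ an invariant inner product on
$\g$, and $H$ a closed subgroup such that $\h$ contains no nonzero ideal of
$\g$. The restriction of $b$ to $\mf m=\h^\perp$ defines the {\em normal}
Riemannian metric on $M=G/H$. We always take $M$ simply connected. The group
$G$ need not be simple or even semisimple.
\smallskip

An isometry $\gamma$ has {\em constant displacement}, or is a
{\em CW isometry}, if $d(x,\gamma x)$ is independent of $x\in M$. Let $\Gamma$
be a finite group of isometries acting freely. Then $\Gamma\backslash M$ is
homogeneous just when the centralizer of $\Gamma$ in the isometry group $I(M)$
is transitive, and in that case $\Gamma$ consists of CW isometries.
The Homogeneity Conjecture is the converse statement, for all simply connected
homogeneous Riemannian manifolds. Wolf proved it for symmetric spaces
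\cite{W1961,W1962}; see also \cite{F1963,Oz1974} and the survey \cite{W2023}.
\smallskip

On normal homogeneous spaces the attention has mostly gone to the infinitesimal
version of the problem, which concerns Killing vector fields of constant length.
For simple $G$, Xu and Wolf \cite{XW2014} classified those fields in the
Riemannian case, and Wolf, Podest\`a and Xu \cite{WPX2015} classified the
elliptic ones in the pseudo--riemannian case. Those methods do not reach
isometries that lie on no flow of constant displacement. The CW isometries
themselves were understood only on special spaces, as in \cite{C1986,W2023}.
Recently Xu and Deng \cite{XD2025} disproved the conjecture, using cyclic groups
of odd order and left invariant metrics on $Sp(2)$. Then Yan and Zhang
\cite{YZ2026} found CW involutions with inhomogeneous quotient on the normal
homogeneous spaces $SO(N)/\prod_{i=1}^q SO(d_i)$, $q\geqq3$ odd.
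\smallskip

Our goal is to find all the CW isometries of $M$ and all the ways in which the
conjecture can fail there. The problem reduces to irreducible $M$ other than
spheres and group manifolds, and then every isometry acts on $\g$. We will see
that a finite group $\Gamma$ of CW isometries has homogeneous quotient if and
only if neither of the following occurs.
\begin{itemize}
\item[(R)] Some $\gamma\in\Gamma$ acts on an ideal $\so(N)$ of $\g$,
$N\geqq4$, as conjugation by a hyperplane reflection, and the projection of
$\h$ to that ideal is not transitive on $S^{N-1}$.
\item[(Q)] $\Gamma$ preserves an ideal $\so(7)$ of $\g$ in which $\h$ has
projection $\g_2$, and it acts on that ideal as a noncyclic subgroup of the
standard $SO(3)\subset SO(7)$.
\end{itemize}

In Section \ref{sec2} we turn the constant displacement condition into a
decomposition of $\g$ as a sum of three subalgebras. Section \ref{sec3}
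has the algebraic tools for analyzing that decomposition. In Section
\ref{sec4} we obtain the first main result, Theorem \ref{isometries}, which
classifies the CW isometries in terms of Lie algebra data. In Section
\ref{sec5} we pass to groups and prove the second main result, Theorem
\ref{main}, which is the criterion just described. Section \ref{sec6}
specializes to simple $G$; Theorem \ref{simple} is the global counterpart of
the classification in \cite{XW2014} and of the compact case of \cite{WPX2015}.
Section \ref{sec7} gives examples of both obstructions.
\smallskip

We start with the reduction.

\begin{lemma}\label{reduce}
The irreducible de Rham factors of $M$ are normal homogeneous spaces
$M_i=G_i/H_i$ with $\g=\bigoplus\g_i$. A group $\Gamma$ of CW isometries of $M$
acts on each $M_i$ as a group $\Gamma_i$ of CW isometries. The centralizer of
$\Gamma$ is transitive on $M$ if and only if, for each $i$, the centralizer of
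$\Gamma_i$ is transitive on $M_i$.
\end{lemma}

\begin{proof}
The ideal $\mf m+[\mf m,\mf m]$ has orthocomplement in $\h$, so it is $\g$.
Let $\mf m=\sum\mf m_i$ be the de Rham splitting. For a normal metric, a plane
in $\mf m$ has curvature zero only if it is abelian. Thus
$[\mf m_i,\mf m_j]=0$ for $i\ne j$, as noted in \cite{YZ2026}. So the $\mf m_i$
generate mutually orthogonal ideals $\g_i$, and $\h=\sum(\h\cap\g_i)$.
A CW isometry is a product of CW isometries of the factors
\cite[Theorem 3.1.2 and Corollary 3.1.3]{W1962}, and the identity component of
$I(M)$ is the product of those of the $I(M_i)$.
\end{proof}

Since the conjecture holds for symmetric spaces \cite{W1962}, we may assume
the following, and we do so except in Theorem \ref{main} and Corollary
\ref{odd}.
\begin{equation}\label{standing}
\begin{aligned}
&\text{$M$ is irreducible, and it is not isometric to a round sphere}\\
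&\text{or to a Lie group with bi--invariant metric.}
\end{aligned}
\end{equation}

\section{The Displacement Function}\label{sec2}

Write $\h_x$ for the isotropy algebra at $x\in M$, and $\xi^M$ for the Killing
vector field of $\xi\in\g$. Then $|\xi^M_x|\leqq|\xi|$, with equality just when
$\xi\perp\h_x$. The geodesics through $x$ are the curves $\exp(t\xi)x$ with
$\xi\perp\h_x$.

\begin{lemma}\label{affine}
Every isometry $\gamma$ of $M$ normalizes $\g$ and preserves $b$.
\end{lemma}

\begin{proof}
Olmos and Reggiani \cite[Theorem 2.1]{OR2013} proved that a simply connected
irreducible naturally reductive space has only one canonical connection, unless
it is a sphere, a Lie group with bi--invariant metric, or the symmetric dual of
such a group. So $\gamma$ preserves the canonical connection of $G/H$.
Thus it normalizes the transvection algebra $\mf m+[\mf m,\mf m]=\g$, and it maps
the space $\h_x^\perp$ of infinitesimal transvections at $x$ isometrically onto
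$\h_{\gamma x}^\perp$. Now the radical of the invariant form $b-\gamma^*b$ is an
ideal containing $\mf m$, so it is $\g$.
\end{proof}

We take $G$ to be the product of a simply connected semisimple group and a torus
that acts effectively. Then every isometry $\gamma$ acts on $G$ as an
automorphism, and we can compute in the semidirect product
$G\rtimes\langle\gamma\rangle$. Fixed subspaces are indicated by superscripts,
and $G^\gamma$ is the analytic subgroup for $\g^\gamma$. It is compact, so it is
transitive on $M$ if and only if $\g=\g^\gamma+\h$. The next lemma is the usual
first variation argument; compare \cite{Oz1974}.

\begin{lemma}\label{minimum}
Let $c=\min_x d(x,\gamma x)$. Then $d(x,\gamma x)=c$ if and only if $x$ is fixed
by $\exp(-\xi)\gamma$ for some $\xi\in\g$ with $|\xi|=c$. Any such $\xi$
satisfies $\xi\perp\h_x$ and $\xi\in\g^\gamma$.
\end{lemma}

\begin{proof}
If $d(x,\gamma x)=c$, a minimizing geodesic provides $\xi$. Conversely, given
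$\xi$ we have $c\leqq d(x,\gamma x)\leqq|\xi^M_x|\leqq|\xi|=c$. So
$\xi\perp\h_x$, and $\sigma(t)=\exp(t\xi)x$, $0\leqq t\leqq1$, is a minimizing
geodesic from $x$ to $\gamma x$. As
$d(\sigma(\frac12),\gamma\sigma(\frac12))\geqq c$, the curves $\sigma$ and
$\gamma\sigma$ join without a corner. Thus the vector fields of $\xi$ and
$\gamma\xi$ agree at $\gamma x$. Both $\xi$ and $\gamma\xi$ are orthogonal to
$\h_{\gamma x}$, so they are equal.
\end{proof}

\begin{proposition}\label{three}
Let $\gamma$ be a CW isometry and $\mf l=\g^\gamma$. There are a point $o\in M$
and a vector $\xi\in\mf l$ such that $k=\exp(-\xi)\gamma$ fixes $o$ and, with
$\h=\h_o$ and $\mf z=\g^k$,
\begin{itemize}
\item[{\rm(a)}] $\g=\mf l+\mf z+\h$;
\item[{\rm(b)}] every simple ideal of $\mf z$ not contained in $\mf l$ is
orthogonal to $\h$;
\item[{\rm(c)}] $\h^k\subset\mf l$, and $\h^k$ commutes with $\xi$ and with
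the ideals in {\rm(b)}.
\end{itemize}
\end{proposition}

\begin{proof}
Let $c$ be the displacement and $L=G^\gamma$. Let $\mathcal X$ consist of the
$\xi\in\g$ of length $c$ such that $k_\xi=\exp(-\xi)\gamma$ has a fixed point.
By Lemma \ref{minimum}, $\mathcal X$ is an $\Ad(L)$--stable subset of $\mf l$,
and the fixed point sets of the $k_\xi$ cover $M$.
\smallskip

Let $\mf t$ be a Cartan subalgebra of $\mf l$. We claim that
$\mathcal X\cap\mf t$ is countable. The closed subgroup $A$ of $I(M)$ generated
by $\gamma$ and $\exp\mf t$ is a compact abelian Lie group, so it has only
countably many closed subgroups. Fix one of them, $B$, and let
$\Lambda=\{\eta\in\mf t\mid\exp\eta\in B\}$. Consider those
$\xi\in\mathcal X\cap\mf t$ such that $k_\xi$ fixes a point $x$ whose isotropy
group in $A$ is $B$. Any two of them differ by an element of $\Lambda$. All of
them are orthogonal to the identity component $\mf t\cap\h_x$ of $\Lambda$. So
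they form a discrete set, and the claim follows.
\smallskip

Now $M$ is covered by the images of countably many maps $L\times F\to M$, where
$F$ is a component of the fixed point set of some $k_\xi$. By Sard's theorem one
of these maps is a submersion at some point, and by equivariance at a point
$(1,o)$. Put $k=k_\xi$. Then $T_oF=(T_oM)^k$ is the image of $\mf z$, and that
gives (a).
\smallskip

Note that $\xi\in\mf z$. Every point of $G^k o$ is fixed by $k$, so Lemma
\ref{minimum} shows $\Ad(G^k)\xi\perp\h$. In other words, the ideal $\mf i$ of
$\mf z$ generated by $\xi$ is orthogonal to $\h$. Thus $\h^k$ lies in the
complementary ideal of $\mf z$ and commutes with $\mf i$. On $\mf z$ we have
$\gamma=e^{\ad\xi}$, so a simple ideal of $\mf z$ that is not in $\mf l$ must be
in $\mf i$. Assertions (b) and (c) follow.
\end{proof}

We will also need to control the centralizer in the full isometry group.

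\begin{lemma}\label{full}
Suppose that the centralizer in $I(M)$ of a subgroup $\Gamma$ is transitive.
Let $o\in M$ and $\h=\h_o$. Then $\g=\g^\Gamma+\mf n+\h$, where $\mf n$ is the
subalgebra of those $\eta\in\g$ that commute with $\h$ and are fixed by the
isotropy subgroup of $G\Gamma$ at $o$.
\end{lemma}

\begin{proof}
By Lemma \ref{affine} the Lie algebra of $I(M)$ is a direct sum
$\g\oplus\mf w$ of $I(M)$--stable ideals. The centralizer of $\Gamma$ has Lie
algebra $\g^\Gamma\oplus\mf w^\Gamma$. An element of $\mf w^\Gamma$ is a
$G\Gamma$--invariant vector field, so its value at $o$ is $\eta^M_o$ for some
$\eta\in\mf m\cap\mf n$.
\end{proof}

\section{Algebraic Considerations}\label{sec3}

In this section $\g$ is any compact Lie algebra with an invariant inner
product, and $\gamma$ is an orthogonal automorphism. Denote
$$
\mf l=\g^\gamma,\quad \mf q=\mf l^\perp,\quad\text{and}\quad
k=e^{-\ad\xi}\gamma\ \text{ for some }\xi\in\mf l.
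$$
Then $k$ commutes with $\gamma$. If $V$ is a $k$--stable subspace, $V'$ denotes
the orthocomplement of $V^k$ in $V$. We use the theorem of Borel and Mostow
\cite{BM1955} that an automorphism of a nonzero compact semisimple Lie algebra
has a nonzero fixed vector. The first lemma is standard.

\begin{lemma}\label{weights}
Let $\h$ be a $k$--stable subalgebra and $\mf t$ a Cartan subalgebra of $\h^k$.
Then the centralizer $\mf a$ of $\mf t$ in $\h$ is abelian. Let
$\h_{\mu,\zeta}\subset\h_\C$ be the joint eigenspace where $\mf t$ has weight
$\mu$ and $k$ has eigenvalue $\zeta$. If $\mu\ne0$ then
$\dim\h_{\mu,\zeta}\leqq1$.
\end{lemma}

\begin{proof}
As $\mf a^k=\mf t$ is central in $\mf a$, the semisimple algebra
$[\mf a,\mf a]$ has no nonzero fixed vector, so it is $0$. Suppose that
$f_1,f_2\in\h_{\mu,\zeta}$ are nonzero and orthogonal, with $\mu\neq0$. Then
$[\overline{f_1},f_2]$ belongs to $\mf t_\C$ and is orthogonal to $\mf t$, so it
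vanishes. But $f_1$ and $\overline{f_1}$ generate an $\mf{sl}(2;\C)$ for which
$f_2$ has weight $2$, so the lowering operator $\ad\overline{f_1}$ cannot
annihilate $f_2$.
\end{proof}

\begin{lemma}\label{planes}
Let $\mf b\subset\so(V)$ be abelian of dimension $r$, and let $F\subset V$ be a
subspace of codimension $\leqq r$ with $\mf bF\perp F$. Then there is an
orthogonal decomposition $V=V_0+P_1+\dots+P_r$, with $\dim P_j=2$, such that
$\mf b=\sum\so(P_j)$ and $F$ is the sum of $V_0$ and one line from each $P_j$.
An orthogonal transformation that normalizes $\mf b$ permutes the $P_j$.
\end{lemma}

\begin{proof}
Write $V=V_0+P_1+\dots+P_m$, where $\mf b$ annihilates $V_0$ and rotates each
plane $P_j$ nontrivially. Then $m\geqq r$. A generic element of $\mf b$ defines
a skew form of rank $2m$ for which $F$ is isotropic, so
$m\leqq{\rm codim}\,F\leqq r$. Thus $m=r$ and $\mf b=\sum\so(P_j)$. Now the
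projection of $F$ to $P_j$ lies in a line, and a dimension count determines $F$.
The last assertion holds because the $P_j$ carry distinct weights.
\end{proof}

We say that $\gamma$ is a {\em reflection} on a subalgebra $\mf o$ if
$\mf o\cong\so(N)$ with $\gamma$ acting as conjugation by the reflection $r_e$
of $\R^N$ in the hyperplane orthogonal to a unit vector $e$. If $\mf o$ is an
ideal of $\g$, we then let $\g$ act on $\R^N$ through its projection to $\mf o$,
let $\gamma$ act as $r_e$, and let $k$ act as $\exp(-\xi)r_e$. Thus $ke=-e$ and
$\det k=-1$, so the $(-1)$--eigenspace $E$ of $k$ contains $e$ and has odd
dimension. Further,
\begin{equation}\label{model}
\mf o^k=\so(E)\oplus\so(E^\perp)^k,\qquad \so(E^\perp)\subset\mf l,\qquad
\mf o\cap\mf q'=e\wedge E^\perp .
\end{equation}
So the only simple ideal of $\mf o^k$ that can fail to lie in $\mf l$ is
$\so(E)$. The next two lemmas let us recognize reflections.

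\begin{lemma}\label{ranktwo}
Let $\eta\in\mf l$. Suppose that $P=[\eta,\mf q]$ has dimension $2$ and that
$\gamma=-1$ on $P$. Then $P$ lies in a $\gamma$--stable ideal $\mf f$ of $\g$
such that either
\begin{itemize}
\item[{\rm(i)}] $\gamma$ is a reflection on $\mf f$, or
\item[{\rm(ii)}] $(\mf f,\mf f\cap\mf l)$ is the symmetric pair
$(\su(n+1),\mf u(n))$ with $n\geqq2$, and $P$ is a complex line in
$\mf f\cap\mf q=\C^n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mf q_1$ be the $\mf l$--module generated by $P$, and $\mf q_2$ its
orthocomplement in $\mf q$. Then $\gamma=-1$ on $\mf q_1$, so
$[\mf q_1,\mf q_1]\subset\mf l$. An $\eta$--stable subspace of $\mf q$ either
contains $P$ or is orthogonal to $P$. Thus $\mf q_1$ is irreducible and
$[\eta,\mf q_2]=0$.
\smallskip

By invariance of the inner product, $[\mf q_2,P]$ is orthogonal to $\mf l$ and to
$\mf q_1$. It is orthogonal to $\mf q_2$ as well, because
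$[\mf q_2,P]=[\eta,[\mf q_2,P]]$. So $[\mf q_2,P]=0$, and therefore
$[\mf q_2,\mf q_1]=0$. It follows that $\mf f=[\mf q_1,\mf q_1]+\mf q_1$ is an
ideal of $\g$. It is not abelian, since $P$ is not central, so
$(\mf f,\mf f\cap\mf l)$ is an irreducible symmetric pair of compact type.
We replace $\eta$ by its component in $\mf f$.
\smallskip

Let $0\ne u\in P$ and $w=[\eta,u]$. Choose a maximal abelian subspace
$\R u+\mf a_0$ of $\mf q_1$, with $\mf a_0\perp u$. It is orthogonal to $w$. So
$\mf a_0\perp P$, whence $[\eta,\mf a_0]=0$ and $[\mf a_0,w]=0$. Let $\rho$ be
the element of $\exp(\R\,\ad\eta)$ that is $-1$ on $P$. It is the identity on
$\mf q_1\cap P^\perp$, so it acts on $\R u+\mf a_0$ as the reflection in
$\mf a_0$. If a restricted root $\beta$ does not vanish on $\mf a_0$, then its
root space in $\mf q_1$ is orthogonal to $P$, hence fixed by $\rho$. That forces
$\rho\beta=\beta$, so $\beta(u)=0$. Thus every restricted root vanishes on $u$ or
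on $\mf a_0$. The restricted root system is irreducible, so $\mf a_0=0$ and the
symmetric pair has rank $1$.
\smallskip

The isotropy representations of $\mf{sp}(n)+\mf{sp}(1)$ on $\R^{4n}$,
$n\geqq2$, and of $\mf{spin}(9)$ on $\R^{16}$, contain no transformation of rank
$2$: in each case any one pair of opposite weights is in the span of the others.
That leaves the spheres and the complex projective spaces. In the latter case
$\eta$ is complex linear, so its image is a complex line.
\end{proof}

\begin{lemma}\label{toral}
Suppose that $\g$ is semisimple and has no proper nonzero $\gamma$--stable
ideal. Suppose also that $\mf q'\ne0$ and that $\g'=\mf l'+\mf b$ for a
$k$--stable abelian subalgebra $\mf b\subset\g'$. Then $\gamma$ is a reflection
on $\g$.
\end{lemma}

\begin{proof}
Let $G$ be the simply connected group for $\g$ and let $Y=G/G^\gamma$, with base
point $y_0$. It is compact and simply connected. The largest ideal of $\g$ in
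$\mf l$ is $\gamma$--stable, hence zero, so $G$ acts almost effectively on $Y$.
Let $\overline B$ be the closure of $\exp\mf b$. The image $B$ of its
endomorphism $x\mapsto k(x)x^{-1}$ is a $k$--stable torus whose Lie algebra
contains $\mf b$ and lies in $\g'$. So we may assume that $\mf b$ is the Lie
algebra of a torus $B$. Here $\dim B>0$ because $\mf q'\neq0$.
\smallskip

Consider the action map $\Phi:B\times G^ky_0\to Y$. Let $z\in G^k$. After
translation by $z^{-1}$, the differential of $\Phi$ at $(1,zy_0)$ is the direct
sum of the identity map of $\mf q^k$ and the projection
$$
\pi_z:\Ad(z^{-1})\mf b\to\mf q'.
$$
By hypothesis $\pi_z$ is surjective for $z$ near $1$. The torus $B$ acts locally
freely on a dense open subset of $Y$, so $\pi_z$ is also injective for some of
those $z$. Thus $\dim\mf b=\dim\mf q'$. If every $\pi_z$ were injective, then
$\Phi$ would be a local diffeomorphism of compact connected manifolds, hence a
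covering. That is impossible because $Y$ is simply connected and $\pi_1(B)$ is
infinite. So, after replacing $\mf b$ by a suitable $\Ad(z^{-1})\mf b$, we have
$$
\dim\mf b=\dim\mf q'\quad\text{and}\quad r:=\dim(\mf b\cap\mf l)>0.
$$

The algebra $\mf b_0=\mf b\cap\mf l$ acts faithfully on $\mf q$. It annihilates
the projection of $\mf b$ to $\mf q$, which has codimension $r$ in $\mf q'$. Let
$V$ be the orthocomplement of that projection in $\mf q$. Then $\mf b_0$ is
faithful on $V$, the subspace $\mf q^k$ has codimension $r$ in $V$, and
$[\mf b_0,\mf q^k]\subset\mf q'$. Lemma \ref{planes} now gives $\eta\in\mf b_0$
such that $P=[\eta,\mf q]$ is a plane meeting $\mf q^k$ in a line. Since $k$
permutes the planes of that lemma and fixes this line, it preserves $P$ and
reverses its orientation. Since $\gamma$ commutes with $\ad\eta$, preserves the
line, and fixes no nonzero vector of $\mf q$, it is $-1$ on $P$.
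\smallskip

Apply Lemma \ref{ranktwo}; here $\mf f=\g$. In case (ii),
$k|_{\mf q}=-e^{-\ad\xi}$ would be complex linear, so it would preserve the
orientation of $P$. Thus we are in case (i).
\end{proof}

\section{Classification of the Isometries}\label{sec4}

We return to $M$. Fix a CW isometry $\gamma$, and use the notation of
Proposition \ref{three} and Section \ref{sec3}. Taking components in
Proposition \ref{three}(a) we have $\g'=\mf l'+\h'$. The following is the key
step.

\begin{proposition}\label{key}
Let $\mf s$ be a simple ideal of $\mf z$ that is not contained in $\mf l$.
Then $\mf s$ lies in an ideal $\so(N)$ of $\g$ on which $\gamma$ is a
reflection, and $\mf s=\so(E)$ as in {\rm(\ref{model})}, with
$3\leqq\dim E<N$.
\end{proposition}

\begin{proof}
We know $\mf s\perp\h$. If $\mf s$ were an ideal of $\g$, then $M$ would have a
group manifold as a Riemannian factor, contrary to (\ref{standing}). So $\mf s$
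acts nontrivially on $\g'$.
\smallskip

Let $\mf t$ be a Cartan subalgebra of $\h^k$. It commutes with $k$, $\gamma$,
$\xi$ and $\mf s$. So $\g'_\C$ is the sum of the joint eigenspaces
$U=\g_{\mu,\zeta}$ of $\mf t$ and $k$ with $\zeta\ne1$. Each of them is stable
under $\gamma$ and $\mf s$, and
\begin{equation}\label{U}
U=U^\gamma+\h_{\mu,\zeta}.
\end{equation}
Suppose that $\mf s$ acts nontrivially, hence faithfully, on $U$. Then
$\gamma\ne1$ on $U$, because $\gamma$ normalizes $\mf s$ but does not centralize
it. We claim that
\begin{equation}\label{claim}
\text{$\gamma$ is a reflection on $\mf s$, and $\mf s\cap\mf l$ annihilates
$U\cap\mf q_\C$.}
\end{equation}

{\em Case $\mu\ne0$.} Let $\langle\cdot,\cdot\rangle$ be the hermitian inner
product on $U$ given by $b$. By (\ref{U}) and Lemma \ref{weights},
$U\cap\mf q_\C$ is spanned by one unit vector $v$, and $\h_{\mu,\zeta}$ is spanned
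by a vector $f=v+y$ with $y\perp v$. As $[f,\bar f]\in\h_\C$ and $\mf s\perp\h$,
\begin{equation}\label{moment}
\langle\eta f,f\rangle=b(\eta,[f,\bar f])=0\quad\text{for all }\eta\in\mf s.
\end{equation}
The automorphism $\gamma$ is the identity on $v^\perp$, and
$\gamma v=\lambda v$ with $\lambda\ne1$. So the elements of
$\mf s\cap\mf q=(\gamma-1)\mf s$ have zero diagonal blocks relative to
$U=\C v+v^\perp$. In other words they act as the operators
$$
T_a:x\mapsto\langle x,v\rangle a-\langle x,a\rangle v,
$$
where $a$ runs over a nonzero real subspace $A$ of $v^\perp$. Here
$T_af=a-\langle y,a\rangle v$. Condition (\ref{moment}) for $T_a$ says that
$\langle y,a\rangle$ is real. For $[T_a,T_{a_1}]$ it then says
$$
0=\Im\langle T_af,T_{a_1}f\rangle=\Im\langle a,a_1\rangle .
$$
Thus the inner product is real on $\R v+A$, and the $T_a$ generate
$\so(\R v+A)$. On the other hand $\mf s\cap\mf q$ generates a nonzero ideal of
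$\mf s$. So $\mf s\cong\so(\R v+A)$, and the orthocomplement $\mf s\cap\mf l$ of
$\mf s\cap\mf q$ is $\so(A)$, which annihilates $v$. Finally
$\gamma T_a\gamma^{-1}=T_{\bar\lambda a}$, so $\bar\lambda A=A$, and that forces
$\lambda=-1$. This proves (\ref{claim}) in the first case.
\smallskip

{\em Case $\mu=0$.} Let $\mf c$ be the centralizer of $\mf t$ in $\g$. It
contains $\xi$ and $\mf s$. The algebra $\mf a=\mf c\cap\h$ is abelian by Lemma
\ref{weights}, and $\mf c'=(\mf c\cap\mf l')+\mf a'$ by (\ref{U}). As $\mf s$ is a
simple ideal of $\mf c^k$, it lies in one minimal $k$--stable semisimple ideal
$\mf d$ of $\mf c$, and it centralizes the complementary ideal. The
automorphisms $k$ and $\gamma$ have the same stable ideals in $\mf c$. Since
$\mf s$ acts nontrivially on $\mf d'$, we have $\gamma\ne1$ on $\mf d'$. So Lemma
\ref{toral} applies to $\mf d$, with $\mf b$ the projection of $\mf a'$. It says
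that $\gamma$ is a reflection on $\mf d$. By (\ref{model}), $\mf s$ has the form
$\so(E)$, and $\mf s\cap\mf l=\so(E\cap e^\perp)$ annihilates
$\mf d\cap\mf q'=e\wedge E^\perp$. That completes the proof of (\ref{claim}).
\smallskip

Now $\gamma$ is a reflection on $\mf s$, and $\mf s\cap\mf l$ annihilates all of
$\mf q'$. It also annihilates the part of $\mf q^k$ orthogonal to $\mf s$,
because $\mf s$ is an ideal of $\mf z$. Choose orthonormal
$u,w\in\mf s\cap\mf q$ and let $\eta=[u,w]\in\mf s\cap\mf l$. Then
$[\eta,\mf q]$ is the plane spanned by $u$ and $w$, and $\gamma=-1$ there. Apply
Lemma \ref{ranktwo}. The ideal $\mf f$ meets $\mf s$, so it contains $\mf s$.
Case (ii) does not occur, because for that symmetric pair $[u,\sqrt{-1}\,u]$ acts
on $\C^n$ without kernel. So $\gamma$ is a reflection on $\mf f=\so(N)$, and
(\ref{model}) gives $\mf s=\so(E)$. Here $\dim E<N$ because $\mf s\ne\mf f$.
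\end{proof}

Let $\h$ act by skew transformations on $\R^N$. A subspace $E$ is a
{\em section} if $\h E\perp E$ and $\h e=E^\perp$ for some $e\in E$. Then $E$
meets every orbit, always orthogonally. Representations that have a section are
called {\em polar}, and they were classified by Dadok \cite{D1985}.

\begin{theorem}\label{isometries}
Assume {\rm(\ref{standing})}. An isometry $\gamma$ of $M$ has constant
displacement if and only if there are a point $o\in M$, a vector
$\xi\in\g^\gamma$, and distinct ideals $\mf o_i=\so(N_i)$ of $\g$,
$1\leqq i\leqq r$, where $r\geqq0$, with the following properties.
\begin{itemize}
\item[{\rm1.}] $k=\exp(-\xi)\gamma$ fixes $o$.
\item[{\rm2.}] $\gamma$ is a reflection $r_{e_i}$ on $\mf o_i$, and the
$(-1)$--eigenspace $E_i$ of $k$ on $\R^{N_i}$ satisfies $3\leqq\dim E_i<N_i$.
\item[{\rm3.}] $\mf s=\sum\so(E_i)$ is orthogonal to $\h_o$, and
$\g=\g^\gamma+\mf s+\h_o$.
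\end{itemize}
If $r=0$ then $G^\gamma$ is transitive on $M$. If $r>0$ then each $E_i$ is a
section for $\h_o$ on $\R^{N_i}$, and the centralizer of $\gamma$ in $I(M)$ is not
transitive on $M$.
\end{theorem}

\begin{proof}
Write $\h=\h_o$, $\mf l=\g^\gamma$, $\mf q=\mf l^\perp$ and $L=G^\gamma$.
\smallskip

{\em Necessity.} Take $o$ and $\xi$ from Proposition \ref{three}. Apply
Proposition \ref{key} to each simple ideal of $\mf z$ that is not in $\mf l$.
By (\ref{model}), different ones lead to different ideals $\mf o_i$. Their sum
$\mf s$ is orthogonal to $\h$. The center of $\mf z$ lies in $\mf l$, so
$\mf z\subset\mf l+\mf s$, and property 3 follows from Proposition
\ref{three}(a).
\smallskip

{\em Sufficiency.} The $\mf o_i$ are minimal $\gamma$--stable ideals, so
$G=G_*\times\prod Spin(N_i)$ and $L=L_*\times\prod Spin(N_i-1)$. Let
$S=\prod Spin(E_i)$; it centralizes $k$. By property 3,
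$(\mf l+\h)^\perp=\mf s\cap\mf q$. So the geodesics normal to the orbit $Lo$ at
$o$ stay in $So$. Every $L$--orbit is reached by such a geodesic, so $M=LSo$.
\smallskip

Let $c$ be the minimum of the displacement function of $\gamma$. That function is
$L$--invariant, so $c$ is attained at a point $x\in So$. Then $k$ fixes $x$, and
$\h_x\perp\mf s$. Lemma \ref{minimum} gives $\xi_1\in\mf l$, with $|\xi_1|=c$,
such that $k_1=\exp(-\xi_1)\gamma$ also fixes $x$.
\smallskip

The compact connected group $L_+=L_*\times\prod Spin(N_i)$ contains $LS$, so it
is transitive on $M$. As $M$ is simply connected, its isotropy subgroup $H_+$ at
$x$ is connected. Note that $k$ normalizes $H_+$ and that $k_1\in H_+k$. The
conjugation action of $H_+$ on $H_+k$ is isometric, and the normal space to the
orbit at $k$ is $\h_+^k$. Using normal geodesics once more, we can write
$$
k_1=h\,tk\,h^{-1}\quad\text{with }h\in H_+\text{ and }t\in\exp(\h_+^k).
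$$
The algebra $\h_+^k$ preserves $E_i$ and is orthogonal to $\so(E_i)$, so it
annihilates $E_i$. Thus the $(-1)$--eigenspace $F_i$ of $k_1$ on $\R^{N_i}$
contains $hE_i$. It also contains $e_i$, because $\xi_1\in\mf l$.
\smallskip

The group $S_1=\prod Spin(F_i)$ centralizes $k_1$ and contains $hSh^{-1}$.
Choose $s_1\in S_1$ with $s_1he_i=e_i$ for all $i$. Then $s_1h\in L$, and
$$
M=LSx=L\,s_1hSh^{-1}x\subset LS_1x .
$$
Every point of $S_1x$ is fixed by $k_1$, so it has displacement $c$ by Lemma
\ref{minimum}. Therefore every point of $M$ has displacement $c$.
\smallskip

{\em The centralizer.} If $r=0$ then $\g=\mf l+\h$ and $L$ is transitive.
Suppose $r>0$. Fix $i$ and drop it from the notation. From $\h\perp\so(E)$ we get
$\h E\perp E$. Applying $\g=\mf l+\mf s+\h$ to $e$ we get $\h e=E^\perp$. So $E$
is a section.
\smallskip

Assume that the centralizer of $\gamma$ in $I(M)$ is transitive. By Lemma
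\ref{full}, $\g=\mf l+\mf n+\h$, where $\mf n$ commutes with $\h$ and with $k$.
Then $\mf n$ preserves $E$, and $\mf ne=E\cap e^\perp$. So the group generated by
$\mf n$ is transitive on the unit sphere of $E$. Thus $\mf nE$ spans $E$, and
$\h v=E^\perp$ for every unit vector $v\in E$. Since $\dim E$ is odd, each
$\eta\in\mf n$ annihilates some such $v$, and so it annihilates $\h v=E^\perp$.
Now $\h\mf nE=\mf n\h E=0$. That gives $\h E=0$, contradicting
$\h e=E^\perp\ne0$.
\end{proof}

\begin{remark}{\rm
The three conditions of Theorem \ref{isometries} do not depend on the choice of
the $\gamma$--invariant inner product $b$. In geometric terms, $H$ has a polar
action on $G/G^\gamma$ whose section, a product of even dimensional spheres, is
fixed by $k$. So Proposition \ref{key} is in the spirit of the results of
Podest\`a--Thorbergsson \cite{PT1999} and Kollross--Lytchak \cite{KL2013} on polar
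actions with nonflat sections, although it does not use them.}
\hfill$\diamondsuit$
\end{remark}

\begin{corollary}\label{powers}
If $\gamma$ is a CW isometry then $G^{\gamma^2}$ is transitive on $M$, and every
power of $\gamma$ is a CW isometry.
\end{corollary}

\begin{proof}
Use the data that come from Proposition \ref{three}. The square $\gamma^2$
centralizes $\mf l$ and $\mf s$. That proves the first assertion and takes care
of the even powers.
\smallskip

Let $j$ be odd, let $\mf t$ be a Cartan subalgebra of $\h^k$, and let
$\eta\in\mf t$. Then $k_1=\exp(-\eta)k^j=\exp(-\eta-j\xi)\gamma^j$ fixes $o$,
and $\eta+j\xi\in\mf l\subset\g^{\gamma^j}$. By Theorem \ref{isometries} it is
enough to choose $\eta$ so that $k_1$ has $(-1)$--eigenspace $E_i$ on each
$\R^{N_i}$. Drop the index $i$, and let $V\supset E$ be the subspace of $\R^N$
annihilated by $\mf t$. For generic $\eta$, $k_1$ has no eigenvalue $-1$ on
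$V^\perp$. The centralizer $\mf a$ of $\mf t$ in $\h$ is abelian and preserves
$V$. Also $\mf aE\perp E$, and taking $\mf t$--invariants in $\h e=E^\perp$ gives
$\mf ae=V\cap E^\perp$. So Lemma \ref{planes} applies to the image of $\mf a$ in
$\so(V)$, with $F=E$. As $k$ permutes the planes $P_m$ of that lemma and is $-1$
on $E$, it preserves each $P_m$ and a line in it. Thus $k^2=1$ on $V$, so
$k_1=k$ on $V$, as required.
\end{proof}

\section{Classification of the Homogeneous Quotients}\label{sec5}

We now study finite groups $\Gamma\subset I(M)$ such that $G^\gamma$ is transitive
for every $\gamma\in\Gamma$. As in \cite{WPX2015}, the main tool is Onishchik's
classification.

\begin{proposition}\label{onishchik}{\rm(\cite{O1962}; see also \cite{O1994})}
Suppose that a compact simple Lie algebra is the sum of two proper subalgebras.
Up to automorphism and the order of the summands, the decomposition is one of
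these.
\begin{itemize}
\item[{\rm1.}] $\su(2n)$, $n\geqq2$, is the sum of $\mf{sp}(n)$ and either
$\su(2n-1)$ or $\mf u(2n-1)$.
\item[{\rm2.}] $\so(2n)$, $n\geqq4$, is the sum of $\so(2n-1)$ and a subalgebra
transitive on $S^{2n-1}$. The semisimple part of the latter is $\su(n)$,
$\mf{sp}(n/2)$, $\mf{sp}(n/2)+\mf{sp}(1)$, $\mf{spin}(7)$ with $n=4$, or
$\mf{spin}(9)$ with $n=8$.
\item[{\rm3.}] $\so(7)$ is the sum of $\g_2$ and one of $\so(6)$,
$\so(5)+\so(2)$, $\so(5)$.
\end{itemize}
\end{proposition}

A decomposition as the sum of the Lie algebras of two closed subgroups expresses
a transitivity property, so it persists when either summand is replaced by a
conjugate.
\smallskip

Let $\mf k=[\h,\h]$, and write $pr_{\mf e}$ for projection to an ideal $\mf e$ of
$\g$. If a compact connected group is transitive on a compact manifold with
finite fundamental group, then so is its commutator subgroup \cite{M1950}.
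Thus $[G,G]$ is transitive on $M$. Also, if $G^\gamma$ is transitive on $M$ then
\begin{equation}\label{factor}
\mf e=\mf e^\gamma+pr_{\mf e}\mf k\quad
\text{for every $\gamma$--stable semisimple ideal $\mf e$ of $\g$.}
\end{equation}
Note that $\gamma\mf k$ is $\Ad(G)$--conjugate to $\mf k$.

\begin{lemma}\label{list}
Suppose that $G^\gamma$ is transitive and that $\gamma$ is not the identity on
the simple ideal $\mf f$ of $\g$. Then either $pr_{\mf f}\mf k=\mf f$, or
$\gamma\mf f=\mf f$ and $(\mf f,\,pr_{\mf f}\mf k,\,\mf f^\gamma)$ is one of
\begin{itemize}
\item[{\rm(a)}] $(\su(2n),\,\mf{sp}(n),\,\mf u(2n-1))$ with $n\geqq2$,
\item[{\rm(b)}] $(\su(2n),\,\su(2n-1),\,\mf{sp}(n))$ with $n\geqq2$,
\item[{\rm(c)}] $(\so(2n),\,\so(2n-1),\,\mf u(n))$ with $n\geqq4$,
\item[{\rm(d)}] $(\so(2n),\,\su(n),\,\so(2n-1))$ with $n\geqq5$ odd,
\item[{\rm(e)}] $(\so(7),\,\g_2,\,\so(6))$ or $(\so(7),\,\g_2,\,\so(5)+\so(2))$.
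\end{itemize}
In every case $pr_{\mf f}\mf k$ is simple.
\end{lemma}

\begin{proof}
Suppose $\gamma\mf f\ne\mf f$, and let $\mf e=[\g,\g]$. The map
$\eta\mapsto pr_{\mf f}(\eta-\gamma^{-1}\eta)$ sends $\mf e$ onto $\mf f$ and
annihilates $\mf e^\gamma$. By (\ref{factor}),
$\mf f=pr_{\mf f}\mf k+pr_{\mf f}\gamma^{-1}\mf k$. The two summands are conjugate,
so $pr_{\mf f}\mf k=\mf f$.
\smallskip

Now suppose $\gamma\mf f=\mf f$ and $pr_{\mf f}\mf k\ne\mf f$, and apply Proposition
\ref{onishchik} to $\mf f=\mf f^\gamma+pr_{\mf f}\mf k$. In case 1, an automorphism
that fixes $\su(2n-1)$ pointwise is inner, because $\C^{2n-1}$ is not self--dual.
That gives (a) or (b). In case 3, $\gamma$ is inner, so $\mf f^\gamma$ has rank
$3$. That gives (e).
\smallskip

In case 2, $\gamma$ preserves the conjugacy class of each summand, in particular
that of $\so(2n-1)$. So it is conjugation by a matrix $A\in O(2n)$, even when
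$n=4$. If $pr_{\mf f}\mf k=\so(2n-1)$, then $\mf f^\gamma$ is transitive on the
sphere, so $A+A^{-1}$ is scalar and we have (c). If $\mf f^\gamma=\so(2n-1)$, then
$\pm A$ is a hyperplane reflection, so $pr_{\mf f}\mf k$ is normalized by a matrix
of determinant $-1$. The normalizers in $O(2n)$ of the listed semisimple algebras
are $U(n)$ extended by complex conjugation, $Sp(n/2)Sp(1)$, $Spin(7)$ and
$Spin(9)$. Only the first, with $n$ odd, contains such a matrix. That gives (d).
\end{proof}

Call a simple ideal $\mf f$ of $\g$ {\em active} if some element of $\Gamma$ is
not the identity on $\mf f$. By Lemma \ref{list}, exactly one simple ideal of
$\mf k$ has nonzero projection to an active $\mf f$. Denote it by $\mf k(\mf f)$.

\begin{lemma}\label{independent}
If $\mf f_1$ and $\mf f_2$ are distinct active ideals then
$\mf k(\mf f_1)\ne\mf k(\mf f_2)$.
\end{lemma}

\begin{proof}
Suppose $\mf k(\mf f_1)=\mf k(\mf f_2)$. A group is not the union of two proper
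subgroups, so some $\gamma\in\Gamma$ is the identity on neither $\mf f_1$ nor
$\mf f_2$.
\smallskip

First let $\mf f_2=\gamma^m\mf f_1$ for some $m$. By Lemma \ref{list}, the
projection of $\mf k$ to $\mf f_1\oplus\mf f_2$ is the graph of an isomorphism
$\mf f_1\to\mf f_2$. The projection of $\g^\gamma$ lies in the graph of
$\gamma^m$. These two graphs have nonzero intersection by \cite{BM1955}, so they
do not span $\mf f_1\oplus\mf f_2$. That contradicts (\ref{factor}).
\smallskip

Otherwise let $\mf e_i$ be the sum of the ideals $\gamma^m\mf f_i$, so that
$\mf e_1\cap\mf e_2=0$. Take the base point $o$ and the isometry $k$ that
Proposition \ref{three} provides for $\gamma$. Let $\mf k_*$ be the sum of the
ideals $k^m\mf k(\mf f_1)$. It has no proper nonzero $k$--stable ideal. The other
simple ideals of $\mf k$ project to zero in $\mf e_1\oplus\mf e_2$, since
$\mf k(\gamma^m\mf f_i)=k^m\mf k(\mf f_i)$. So by (\ref{factor}) $\mf k_*$ maps onto
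$\mf e_1/\mf e_1^\gamma\oplus\mf e_2/\mf e_2^\gamma$. Thus the subalgebras
$$
\mf j_i=\{\eta\in\mf k_*\mid pr_{\mf e_i}\eta\in\g^\gamma\}
$$
are proper and $k$--stable, and $\mf j_1+\mf j_2=\mf k_*$. Both contain
$\mf k_*^k$, by Proposition \ref{three}(c).
\smallskip

Take orthocomplements in $\mf k_*$, so $\mf j_1^\perp\cap\mf j_2^\perp=0$, and put
$\mf r_1=\mf j_1^\perp\cap\mf j_2$ and $\mf r_2=\mf j_1\cap\mf j_2^\perp$. Then
$[\mf r_1,\mf r_2]\subset\mf j_1^\perp\cap\mf j_2^\perp=0$. Apply Lemma
\ref{weights} to $\mf k_*$. Each joint eigenspace of nonzero weight has dimension
$1$, so it lies in the complexification of $\mf r_1$, of $\mf r_2$, or of
$\mf j_1\cap\mf j_2$. Those eigenspaces span the complexified orthocomplement of a
Cartan subalgebra, so $\mf r_1$, $\mf r_2$ and $\mf j_1\cap\mf j_2$ together
generate $\mf k_*$. All three normalize the subalgebra generated by $\mf r_1$.
That subalgebra is therefore a $k$--stable ideal of $\mf k_*$ contained in
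$\mf j_2$, so $\mf r_1=0$. Similarly $\mf r_2=0$. Now $\mf j_1\cap\mf j_2$
generates $\mf k_*$, which is a contradiction.
\end{proof}

\begin{proposition}\label{groups}
Let $\Gamma\subset I(M)$ be a finite group such that $G^\gamma$ is transitive for
every $\gamma\in\Gamma$. If {\rm(Q)} does not hold, then the centralizer of
$\Gamma$ in $G$ is transitive on $M$.
\end{proposition}

\begin{proof}
Let $\mf e$ be the sum of the active ideals. By Lemma \ref{independent},
$pr_{\mf e}\mf k$ is the direct sum of the $pr_{\mf f}\mf k$ with $\mf f$ active.
The other simple ideals of $\g$ lie in $\g^\Gamma$, and $[G,G]$ is transitive.
So it suffices to prove
\begin{equation}\label{onefactor}
\mf f=\mf f^\Gamma+pr_{\mf f}\mf k
\end{equation}
for each active $\mf f$ with $pr_{\mf f}\mf k\ne\mf f$. Such an $\mf f$ is
$\Gamma$--stable by Lemma \ref{list}, and the pair $(\mf f,pr_{\mf f}\mf k)$
determines which of the cases (a)--(e) we are in. Let $\Delta$ be the image of
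$\Gamma$ in the automorphism group of $\mf f$.
\smallskip

In cases (b) and (d) every element $\ne1$ of $\Delta$ is outer, and the outer
automorphism group has order $2$. So $\Delta$ has order $2$, and
(\ref{onefactor}) is (\ref{factor}).
\smallskip

In case (c), the inverse image of $\Delta$ in $O(2n)$ is a finite group of CW
isometries of $S^{2n-1}$. By Wolf's theorem \cite{W1961} its centralizer is
transitive on the sphere, and that is (\ref{onefactor}).
\smallskip

In case (a), each element of $\Delta$ is conjugation by a unique $A\in U(2n)$
with ${\rm rank}(A-1)\leqq1$. A product of two such matrices has eigenvalue $1$
with multiplicity $\geqq2n-2$, and it has some eigenvalue with multiplicity
$\geqq2n-1$. As $4n-3>2n$, the latter eigenvalue is $1$. So these matrices form a
group. If two of them, $A_1$ and $A_2$, had $A_1-1$ and $A_2-1$ nonzero with
different images, then $A_1A_2-1$ would have rank $2$. Thus they all fix one
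hyperplane pointwise, so $\mf f^\Gamma=\mf u(2n-1)$ and (\ref{onefactor}) holds.
\smallskip

In case (e), each element of $\Delta$ is conjugation by a unique $A\in O(7)$ with
${\rm rank}(A-1)\leqq2$. A product of two such matrices has eigenvalue $1$ with
multiplicity $\geqq3$, so it cannot have eigenvalue $-1$ with multiplicity
$\geqq5$. Thus again these matrices form a group $\widetilde\Delta$. Let $V$ be
the orthocomplement of its fixed space in $\R^7$. The traces of the $A|_V$ have
sum $0$, they are all $\geqq\dim V-4$, and one of them is $\dim V$. So
$\dim V\leqq3$. If $\dim V\leqq2$ then $\mf f^\Gamma\supset\so(5)$, and
(\ref{onefactor}) holds.
\smallskip

Finally let $\dim V=3$. An element of $\widetilde\Delta$ with determinant $-1$ has
a nonzero fixed vector in $V$, so it is a reflection and has trace $1$ on $V$. If
there were any such elements, the sum of the traces over the rotation subgroup
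would be negative, which is impossible. So $\widetilde\Delta\subset SO(V)$, and it
is noncyclic because it fixes no nonzero vector of $V$. Also
$pr_{\mf f}\h=\g_2$, because $\g_2$ is maximal in $\so(7)$. That is (Q).
\end{proof}

Now we combine Theorem \ref{isometries} with Proposition \ref{groups}.

\begin{theorem}\label{main}
Let $M$ be any compact simply connected normal homogeneous Riemannian manifold,
and let $\Gamma$ be a finite group of isometries of constant displacement on $M$.
Then $\Gamma\backslash M$ fails to be homogeneous if and only if {\rm(R)} or
{\rm(Q)} holds on some irreducible de Rham factor of $M$ that is neither a round
sphere nor a Lie group with bi--invariant metric.
\end{theorem}

\begin{proof}
By Lemma \ref{reduce} and \cite{W1962} we may assume (\ref{standing}). If
$\gamma\in\Gamma$ is as in (R), then $\g\ne\g^\gamma+\h$. So $r>0$ in Theorem
\ref{isometries}, and the centralizer of $\gamma$ in $I(M)$ is not transitive.
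\smallskip

If (Q) holds then $\so(7)^\Gamma=\so(4)$, and the algebra $\mf n$ of Lemma
\ref{full} has projection $0$ in $\so(7)$ because it centralizes $\g_2$. As
$\dim\so(4)+\dim\g_2=20<21$, that lemma shows that the centralizer of $\Gamma$ is
not transitive.
\smallskip

Suppose that neither (R) nor (Q) holds. An isometry with $r>0$ in Theorem
\ref{isometries} is as in (R), because $\h$ has a section of dimension $\geqq3$ in
$\R^{N_1}$. So $G^\gamma$ is transitive for all $\gamma\in\Gamma$, and Proposition
\ref{groups} shows that $\Gamma\backslash M$ is homogeneous.
\end{proof}

Both (R) and (Q) need an element of even order and an orthogonal ideal. Thus

\begin{corollary}\label{odd}
Let $M=G/H$ and $\Gamma$ be as in {\rm Theorem \ref{main}}. Then
$\Gamma\backslash M$ is homogeneous if $\Gamma$ has odd order, and also if $\g$ has
no ideal isomorphic to $\so(N)$ with $N\geqq4$.
\end{corollary}

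The example of \cite{XD2025} shows that the first assertion is false without
normality. We can also say exactly which spaces carry a counterexample.

\begin{corollary}\label{spaces}
Assume {\rm(\ref{standing})}. The Homogeneity Conjecture fails on $M$ if and only
if $M$ has an isometry as in {\rm Theorem \ref{isometries}} with $r>0$, or $\g$ has
an ideal $\so(7)$ in which $\h$ has projection $\g_2$.
\end{corollary}

\begin{proof}
These conditions are necessary by Theorem \ref{main}. Suppose that $\gamma$ has
$r>0$. By Corollary \ref{powers} and continuity, the closure $A$ of
$\langle\gamma\rangle$ consists of CW isometries. The component of $\gamma$ in $A$
contains an element of finite order. That element acts on $\mf o_1$ in the same way
as $\gamma$, so it generates a group that satisfies (R).
\smallskip

In the other case take a finite nonabelian subgroup of
$Spin(3)\subset Spin(7)\subset G$. Each of its elements centralizes a conjugate of
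$\so(5)$ and the ideal complementary to $\so(7)$. So each has a transitive
centralizer, by case 3 of Proposition \ref{onishchik}. The group satisfies (Q).
\end{proof}

\section{Summary for $G$ Simple}\label{sec6}

Let $G$ be simple and $H\ne\{1\}$. Then $M$ is irreducible by Lemma \ref{reduce}.
It is not a group manifold $K$, because a simple subgroup of $K\times K$ has
dimension $\leqq\dim K$. So (\ref{standing}) holds unless $M$ is a round sphere.
Below, $Pin(N)$ acts on $\R^N$ so that a unit vector $e\in Pin(N)$ acts as $r_e$.

\begin{theorem}\label{simple}
Suppose that $G$ is simple, that $H\ne\{1\}$, and that $M=G/H$ is not a round
sphere. The isometries of constant displacement on $M$ are precisely the
following.
\begin{itemize}
\item[{\rm1.}] The right translations $gH\mapsto gaH$, where $a\in G$ normalizes
$H$.
\item[{\rm2.}] The isometries $\gamma$ for which $(\g,[\h,\h],\g^\gamma)$ is one of
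the triples {\rm(a)}, {\rm(b)} or {\rm(d)} of {\rm Lemma \ref{list}}.
\item[{\rm3.}] For $G=Spin(N)$, the maps $gH\mapsto eg\nu^{-1}H$. Here
$e\in\R^N$ is any unit vector, $\nu\in Pin(N)\setminus Spin(N)$ normalizes $H$, and
the $(-1)$--eigenspace of $\nu$ on $\R^N$ is a section for $\h$ of dimension
$\geqq3$.
\end{itemize}
The Homogeneity Conjecture fails on $M$ if and only if there is an isometry of
type {\rm3}.
\end{theorem}

\begin{proof}
First let $r=0$ in Theorem \ref{isometries}, so $G^\gamma$ is transitive. If
$\gamma$ centralizes $G$ it is of type 1. Otherwise Lemma \ref{list} applies, and
$\gamma$ is of type 2 because cases (c) and (e) give round spheres. Conversely
$\g=\g^\gamma+\h$ for types 1 and 2.
\smallskip

Now let $r=1$, so $G=Spin(N)$. Conjugating $\gamma$ by an element of $G$, which in
type 3 only changes $e$, we may assume $o=1H$. Put $\nu=\exp(-\xi)e\in Pin(N)$.
Then $k$ acts on $G$ as conjugation by $\nu$ and fixes $o$. So $\nu$ normalizes
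$H$, $k(gH)=\nu g\nu^{-1}H$, and $\gamma(gH)=eg\nu^{-1}H$. On $\R^N$, $\nu$ acts as
$k$, so its $(-1)$--eigenspace is the section $E$.
\smallskip

Conversely let $\gamma$ be of type 3, with section $E$. It is an isometry, and it
is the reflection $r_e$ on $\g$. After a conjugation we may assume $e\in E$ and
$\h e=E^\perp$. Then $e\nu^{-1}\in Spin(N)$ fixes $e$, so it is $\exp\xi$ with
$\xi\in\g^\gamma$. Now $k=\exp(-\xi)\gamma$ fixes $1H$ and acts on $\R^N$ as $\nu$.
We have $E\ne\R^N$ because $\h\ne0$. Also $\h E\perp E$ and $\h e=E^\perp$ say that
$\h\perp\so(E)$ and $\g=\g^\gamma+\so(E)+\h$. So Theorem \ref{isometries} applies.
The last assertion follows from Corollary \ref{spaces}, since $Spin(7)/G_2$ is a
round sphere.
\end{proof}

\section{The Two Obstructions}\label{sec7}

The first example places the previously known normal homogeneous counterexamples
in the classification.

\begin{example}{\rm
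Let $\h=\so(d_1)\oplus\dots\oplus\so(d_q)\subset\so(N)$, where $N=\sum d_i>q$ and
$q\geqq3$ is odd. Let $\nu$ be a product of $q$ unit vectors, one from each block.
Its $(-1)$--eigenspace is the span of those vectors, which is a section. The
resulting isometries are the involutions found by Yan and Zhang \cite{YZ2026}.}
\hfill$\diamondsuit$
\end{example}

Irreducible polar representations give counterexamples of a different kind.

\begin{example}{\rm
Let $K$ be a compact simple Lie group of odd rank $\geqq3$, and let
$N=\dim K$, which is odd. Identify $\R^N$ with the Lie algebra of $K$, and let
$H\subset Spin(N)$ be the connected subgroup that covers $\Ad(K)$. Then
$M=Spin(N)/H$ is isotropy irreducible \cite{W1968}. It is not a sphere, because for
$N\geqq10$ the only transitive action of $Spin(N)$ on a sphere is the standard one.
\smallskip

Choose $t\in K$ whose centralizer is a maximal torus. The transformation
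$-\Ad(t)$ has determinant $-1$ and normalizes $\Ad(K)$. Its $(-1)$--eigenspace is a
Cartan subalgebra, which is a section. So we have an isometry of type 3. Since
$-\Ad(t)\in-\Ad(K)$, that isometry is the left translation by an element of
$Spin(N)$ that covers $-r_e$. It generates a group of CW isometries, of order $2$
or $4$, whose quotient is not homogeneous. Thus the conjecture fails on infinitely
many isotropy irreducible spaces, among them those with $K=SU(2n)$, $n\geqq2$, and
$K=E_7$.}
\hfill$\diamondsuit$
\end{example}

Obstruction (Q) cannot be detected on any single isometry.

\begin{example}{\rm
Let $M=(Spin(7)\times G_2)/{\rm diag}\,G_2$ with any normal metric. This is
$Spin(7)$ with a left invariant metric that is right invariant under $G_2$ but is
not bi--invariant. Ochiai and Takahashi \cite{OT1976} proved that, for a left
invariant metric on a compact simple group, the identity component of the isometry
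group consists of products of left and right translations. So here that component
is covered by $Spin(7)\times G_2$.
\smallskip

Let $\Gamma\subset Spin(3)\subset Spin(7)$ be a binary dihedral or binary
polyhedral group, acting by left translations. Each element of $\Gamma$ centralizes
a conjugate of $Spin(5)\times G_2$, which is transitive, so it has constant
displacement. But the centralizer of $\Gamma$ is locally $Spin(4)\times G_2$, of
dimension $20$, while $\dim M=21$. Thus $\Gamma\backslash M$ is not homogeneous,
although the quotient of $M$ by every cyclic subgroup of $\Gamma$ is homogeneous.
In particular the conjecture fails for the binary icosahedral group.}
\hfill$\diamondsuit$
\end{example}

\end{document}
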